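# ON THE POSITION OF PCF GENERATORS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Suppose that $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+k}$, where $2\le k<\omega$. By Shelah's pcf theory [Sh1], $\omega$ splits into infinite sets $B_1,\dots,B_k$, unique modulo finite sets, such that
$$\operatorname{tcf}\prod_{n\in B_t}\aleph_n/\mathrm{fin}=\aleph_{\omega+t}.$$
Can this partition be arbitrary? This is the analogue for generators of the problem solved by Easton, and it belongs to the search for a complete set of rules for singular cardinals (see [Git2], [Je-Sh]).

The models of [Mag] and [Git-Mag1] realize particular partitions, dictated by the cardinals which the collapses spare. On the other hand, all partitions into $k$ infinite sets give isomorphic pcf structures, so the abstract properties of generators exclude none of them. We know of no earlier answer for any $k$.

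We answer the question for every $k$. The answer is positive for $k=2$, relative to $\omega$ strong cardinals, and negative for every $k\ge3$. The negative answer comes from a new rule of ZFC (Theorem 2.4): for $t\ge 2$, infinitely many members of $B_t$ have their predecessor in $B_{t-1}\cup B_t$. The positive answer comes from a forcing (Theorem 5.3) which realizes any partition in which $B_1,\dots,B_k$ are visited consecutively infinitely often.

For example, the true cofinalities of
$$\prod_n\aleph_{3n},\qquad\prod_n\aleph_{3n+1},\qquad\prod_n\aleph_{3n+2}$$
can be $\aleph_{\omega+1},\aleph_{\omega+2},\aleph_{\omega+3}$ but cannot be $\aleph_{\omega+1},\aleph_{\omega+3},\aleph_{\omega+2}$. For $k\ge3$ our necessary condition and our sufficient condition do not coincide, so we do not obtain a full list of the possible partitions.

## 2. Consecutive Cardinals

We write $<^*$ for domination modulo finite sets. Two theorems of Shelah will be used.

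**(A)** ([Sh1], see also [Abr-Mag].) The set $\operatorname{pcf}\{\aleph_n\mid 0<n<\omega\}$ is an interval of regular cardinals. If it contains $\aleph_{\omega+t}$, where $1\le t<\omega$, then there are disjoint infinite sets $B_1,\dots,B_t\subseteq\omega$ such that

1. for $1\le s\le t$, the product $\prod_{n\in B_s}\aleph_n$ has a scale, i.e. a $<^*$-increasing cofinal sequence, of length $\aleph_{\omega+s}$;
2. any $\aleph_{\omega+t}$ members of the product of the remaining $\aleph_n$'s have a $<^*$-upper bound.

**(B)** ([Sh2].) For every regular $\theta>\aleph_2$ there is a sequence $\langle z_\gamma\mid\gamma<\theta\rangle$ such that stationarily many $\delta<\theta$ have a cofinal subset $C_\delta$ of order type $\omega_1$ all of whose proper initial segments are in $\{z_\gamma\mid\gamma<\delta\}$. We call such $\delta$ *approachable*.

A suitably closed subset of $\aleph_\omega$ is determined by its suprema below the $\aleph_n$'s (see [Sh1], [Liu-Sh]). We shall avoid the suprema at $n\in B_t$ by means of almost disjoint families. This device comes from Shelah's proof that if $\rho$ is regular and $\rho^+$ remains a cardinal in an outer model, then $\operatorname{cf}\rho=\operatorname{cf}|\rho|$ there ([Sh3], see also [Cum]).

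**Lemma 2.1.** *Let $n\ge1$. There are unbounded sets $A^n_\zeta\subseteq\aleph_{n-1}$ $(\zeta<\aleph_n)$ and functions $b^n_\eta:\eta\to\aleph_{n-1}$ $(\eta<\aleph_n)$ such that for every $\eta$ the sets $A^n_\zeta\setminus b^n_\eta(\zeta)$, $\zeta<\eta$, are pairwise disjoint.*

**Proof:** As $\aleph_{n-1}$ is regular, it has $\aleph_n$ unbounded subsets with pairwise bounded intersections. Given $\eta$, list the first $\eta$ of them in order type at most $\aleph_{n-1}$. Let $b^n_\eta(\zeta)$ be a strict bound for the intersections of $A^n_\zeta$ with the sets listed before it. $\square$

Fix such sets and functions. Fix also injections $d^n_\eta:\eta\to\aleph_{n-1}$ for $\eta<\aleph_n$.

**Definition 2.2.** A sequence $X=\langle X_n\mid n<\omega\rangle$ with $X_n\subseteq\aleph_n$ is *closed* iff for every $n\ge1$

1. if $\zeta<\eta$ are in $X_n$, then $d^n_\eta(\zeta)\in X_{n-1}$;
2. if $\zeta\in X_n$ and $\gamma\in X_{n-1}$, then $\min(A^n_\zeta\setminus\gamma)\in X_{n-1}$.

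**Lemma 2.3.** *Let $B\subseteq\omega$, $1\le m<\omega$, $e\in\prod_{n\in B}\aleph_n$, and let $h_j\in\prod_{n\notin B}\aleph_n$ for $j<\omega_1$. There are sets $Y_n$ $(n\ge m)$ of cardinality at most $\aleph_m$, depending only on these data, with the following property. Suppose that $X$ is closed, that $h_j(n)\in X_n$ for all $j$ and all $n\notin B$, and that for all $n>m$ and $\zeta\in X_n$*

*(a) if $n\notin B$, then $\zeta<h_j(n)$ for some $j$;*

*(b) if $n\in B$, then $n-1\notin B$, $\zeta<e(n)$, and $b^n_{e(n)}(\zeta)\le h_j(n-1)$ for some $j$.*

*Then $X_n\subseteq Y_n$ for all $n\ge m$.*

**Proof:** Let $Y_m=\aleph_m$. For $n>m$ put
$$Y_n=\{\zeta\mid \exists j\ (\zeta<h_j(n)\text{ and }d^n_{h_j(n)}(\zeta)\in Y_{n-1})\}\qquad\text{if }n\notin B,$$
$$Y_n=\{\zeta<e(n)\mid (A^n_\zeta\setminus b^n_{e(n)}(\zeta))\cap Y_{n-1}\ne\emptyset\}\qquad\text{if }n\in B.$$
In the first case $|Y_n|\le\aleph_1\cdot|Y_{n-1}|$. In the second, $|Y_n|\le|Y_{n-1}|$ by disjointness. The inclusion follows by induction on $n$, from (a) and 2.2(1) when $n\notin B$, and from (b) and 2.2(2) when $n\in B$. $\square$

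**Theorem 2.4.** *Assume $2^{\aleph_0}<\aleph_\omega$. Let $2\le t<\omega$ and $\aleph_{\omega+t}\in\operatorname{pcf}\{\aleph_n\mid 0<n<\omega\}$. Then there are infinitely many $n\in B_t$ with $n-1\in B_{t-1}\cup B_t$.*

**Proof:** Put $\lambda=\aleph_{\omega+t}$, $\mu=\aleph_{\omega+t-1}$ and $H=\omega\setminus(B_1\cup\dots\cup B_t)$. If the conclusion fails, then
$$n-1\in H\cup\bigcup_{1\le s\le t-2}B_s\quad\text{for all large }n\in B_t.\tag{$*$}$$

Fix a scale $\langle f^s_\alpha\mid\alpha<\aleph_{\omega+s}\rangle$ on $B_s$ for $1\le s\le t$. For $1\le s<t$ fix $z^s_\gamma$ and $C^s_\delta$ as in (B) for $\theta=\aleph_{\omega+s}$. All models below are elementary submodels of a large $H(\chi)$ which contain these sequences and the sequences $A,b,d$.

*Step 1. The choices common to all functions.* By (A2), build an increasing chain $\langle M_j\mid j<\omega_1\rangle$ of models of cardinality $\lambda$ with $\lambda\subseteq M_0$, and functions $g_j\in\prod_{n\in H}\aleph_n$, such that $g_j$ dominates every member of $M_j\cap\prod_{n\in H}\aleph_n$ and $\langle g_i\mid i\le j\rangle\in M_{j+1}$. Let $M=\bigcup_jM_j$.

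For every $\xi<\lambda$ choose $N_\xi\prec M$ of cardinality $\aleph_{\omega+t-2}$, containing $\xi$ and all the sequences $\langle g_i\mid i\le j\rangle$, such that $N_\xi\cap\mu$ is an approachable ordinal. This is possible since the intersections of such models with $\mu$ include a club of ordinals.

There are $\delta_{t-1}<\mu$ and $Z\subseteq\lambda$ with $|Z|=\mu$ such that $N_\xi\cap\mu=\delta_{t-1}$ for all $\xi\in Z$. Pick $\eta<\lambda$ above $\sup(N_\xi\cap\lambda)$ for all $\xi\in Z$, and put $e=f^t_\eta$.

*Step 2. The choices for a single $\xi\in Z$.* Let $N^{t-1}=N_\xi$. For $s=t-2,\dots,1$, in this order, choose $N^s\prec M$ of cardinality $\aleph_{\omega+s-1}$ such that

* $\xi,\eta$ and all the sequences $\langle g_i\mid i\le j\rangle$ belong to $N^s$;
* the proper initial segments of $C^{s'}_{\delta_{s'}}$ belong to $N^s$ whenever $s<s'<t$;
* $\delta_s=N^s\cap\aleph_{\omega+s}$ is an approachable ordinal.

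(If $t=2$ there is nothing to choose.) For $s'\le s<t$ the proper initial segments of $C^{s'}_{\delta_{s'}}$ also belong to $N^s$, since they have the form $z^{s'}_\gamma$ with $\gamma<\delta_{s'}\le\delta_s$.

For $j<\omega_1$ define $h_j$ on $\omega\setminus B_t$ as follows. On $H$ it is $g_j$. On $B_s$, for $s<t$, it is $f^s_\alpha$, where $\alpha$ is the $j$-th element of $C^s_{\delta_s}$.

Let $X^j$ be the least closed sequence such that $f^t_\xi(n)\in X^j_n$ for $n\in B_t$, and $h_i(n)\in X^j_n$ for $i\le j$ and $n\notin B_t$. The sets $X^j_n$ are countable and increase with $j$. The sequence $X^j$ is definable from $\xi$ and the initial segments mentioned above. Hence it belongs to every $N^s$, $1\le s<t$, and to $M$.

*Step 3. Verification of the hypotheses of Lemma 2.3.* Let $x_j(n)=\sup X^j_n$ for $n\ge1$.

For $s<t$ we have $x_j\in N^s$, so on $B_s$ it is dominated by $f^s_\alpha$ for some $\alpha<\delta_s$. On $H$ it is dominated by $g_{j'}$ for all large $j'$, because it lies in $M$. So $x_j<^*h_{j'}$ on $\omega\setminus B_t$ for all large $j'<\omega_1$. Also $x_j\in N_\xi$, and therefore $x_j<^*e$ on $B_t$.

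Next, for $n\in B_t$ with $n\ge2$, put
$$y_j(n-1)=\sup\{b^n_{e(n)}(\zeta)\mid\zeta\in X^j_n\cap e(n)\}<\aleph_{n-1}.$$
This function is defined from $X^j$ and $\eta$. It need not lie in $N_\xi$, but it lies in $M$ and in $N^s$ for $s\le t-2$. By $(*)$, the argument just given shows that $y_j<^*h_{j'}$ on the domain of $y_j$ for all large $j'$.

Thus for every $j$ there are $j'$ and $m\ge1$ such that $(*)$ and all these inequalities hold from $m$ on. A single $m$ serves for unboundedly many $j$. Then the closed sequence given by $X_n=\bigcup_jX^j_n$ satisfies the hypotheses of Lemma 2.3 with $B=B_t$. In particular $f^t_\xi(n)\in Y_n$ for all $n\in B_t\setminus m$.

*Step 4. Counting.* The objects $e$, $\delta_{t-1}$ and $\langle g_j\mid j<\omega_1\rangle$ do not depend on $\xi\in Z$. So the sequence $\langle Y_n\mid n\ge m\rangle$ depends on $\xi$ only through $\langle m,\delta_1,\dots,\delta_{t-2}\rangle$. There are at most $\aleph_{\omega+t-2}$ such tuples. Each of them leaves at most $\aleph_m^{\aleph_0}<\aleph_\omega$ possibilities for $f^t_\xi$. Hence $|Z|\le\aleph_{\omega+t-2}<\mu$, a contradiction. $\square$

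## 3. The forcing

Fix $k\ge2$, a function $\sigma:\omega\to\{1,\dots,k\}$, and numbers $1\le m_0<m_1<\cdots$ such that
$$\sigma(m_n+i-1)=i\qquad(n<\omega,\ 1\le i\le k).$$
Put $r_n=m_{n+1}-m_n+1$, and $t(n,i)=\sigma(m_n+i-1)$ for $2\le i\le r_n$. Then $r_n>k$, $t(n,i)=i$ for $i\le k$, and $t(n,r_n)=1$.

Assume GCH, and let $\kappa_0<\kappa_1<\cdots$ be strong cardinals with supremum $\kappa$. Fix $j_n:V\to M_n$ with critical point $\kappa_n$, $j_n(\kappa_n)>\kappa^{+\omega}$ and $V_{\kappa+\omega}\subseteq M_n$. Let $\kappa_{-1}=\aleph_{m_0}$. From now on successors are computed in $V$.

Our forcing is a version of the long extender forcing of [Git-Mag2] (see also [Git3]), with collapses, and with measures on functions as in [Mer]. As in [Git1, Section 3], a condition may occupy a coordinate by an irrelevant ordinal, and only cofinally many sequences of coordinates need to carry Prikry sequences. The function $\sigma$ enters through the set of coordinates allowed at each level.

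An *$n$-support* is a set $a\subseteq\kappa^{+r_n-1}$ with $\kappa\in a$ and $|a|<\kappa_n$. Since $j_n(a)=j_n''a$, the map $mc(a)=(j_n\restriction a)^{-1}$ is the order isomorphism from $j_n(a)$ onto $a$, and it belongs to $M_n$. Let
$$U_n(a)=\{A\subseteq{}^a\kappa_n\mid mc(a)\in j_n(A)\}.$$
This is a $\kappa_n$-complete ultrafilter. For $a\subseteq a'$, restriction projects $U_n(a')$ to $U_n(a)$. For a function $h$ defined on a member of $U_n(a)$, write $[h]=j_n(h)(mc(a))$.

Let $O_n(a)$ be the set of order preserving $u:a\to\kappa_n$ such that

* $s(u):=u(\kappa)$ is a cardinal greater than $\kappa_{n-1}$ and $|a|$;
* $u(\xi)<s(u)^{+i}$ whenever $1\le i<\omega$ and $\xi\in a\cap\kappa^{+i}$.

Then $O_n(a)\in U_n(a)$, because $M_n$ computes each $\kappa^{+i}$ correctly.

Call $I\subseteq\kappa^{+r_n-1}$ *$n$-closed* if $[h]\in I$ whenever $a\subseteq I$ is an $n$-support, $h:O_n(a)\to\kappa_n$ and $[h]<\kappa^{+r_n-1}$. The next lemma uses Baumgartner's way of prescribing cofinalities [Bau].

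**Lemma 3.1.** *There is an $n$-closed set $I_n\supseteq\kappa^{+k}$ of cardinality $\kappa^{+k}$ such that, for $2\le i<r_n$, the order type of $I_n\cap\kappa^{+i}$ has cofinality $\kappa^{+t(n,i)}$.*

**Proof:** Each support gives at most $\kappa_n^+$ ordinals $[h]$. So, by GCH, the $n$-closure of a set of cardinality $\kappa^{+i}$, $i\ge1$, has the same cardinality.

For $i=r_n-1,\dots,k$ we define $n$-closed sets $J_i\supseteq\kappa^{+i}$ of cardinality $\kappa^{+i}$ which satisfy the cofinality requirements at all $i'$ with $i<i'<r_n$. Start with $J_{r_n-1}=\kappa^{+r_n-1}$.

Given $J_i$ with $i>k$, choose $D\subseteq J_i$ of cardinality at most $\kappa^{+k}$ which contains a cofinal subset of each $J_i\cap\kappa^{+i'}$, $i<i'<r_n$. Build an increasing chain of length $\kappa^{+t(n,i)}$ of $n$-closed subsets of $J_i$. Its members should have cardinality $\kappa^{+i-1}$ and include $D\cup\kappa^{+i-1}$. Each member should also contain an ordinal below $\kappa^{+i}$ which is above all such ordinals in earlier members. Let $J_{i-1}$ be the union. It is $n$-closed since the length of the chain is regular and above $\kappa$. It has cardinality $\kappa^{+i-1}$ since $t(n,i)\le k\le i-1$.

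Put $I_n=J_k$. The requirements for $i\le k$ hold because $t(n,i)=i$. $\square$

Let $S_n$ be the set of cardinals in the interval $(\kappa_{n-1},\kappa_n)$, and put $\theta_n(s)=s^{+r_n}$ for $s\in S_n$. To make the notation uniform, put $s_{-1}=0$ and $\theta_{-1}(0)=\aleph_{m_0}$. By $Col(\theta,\gamma)$ we mean the set of partial functions from $\theta$ to $\gamma$ of cardinality less than $\theta$.

**Definition 3.2.** A condition $p\in\mathcal P$ consists of a number $\ell=\ell(p)$, its *length*, and sequences
$$\langle s_n,c_n\mid n<\ell\rangle,\qquad\langle f_n\mid n<\omega\rangle,\qquad\langle a_n,A_n,F_n\mid \ell\le n<\omega\rangle$$
such that

1. $s_n\in S_n$ and $c_n\in Col(\theta_{n-1}(s_{n-1}),s_n^+)$;
2. $f_n$ is a partial function from $I_n$ to $\kappa_n$ of cardinality at most $\kappa$;
3. $a_n\subseteq I_n$ is an $n$-support, $A_n\subseteq O_n(a_n)$ and $A_n\in U_n(a_n)$;
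4. $\operatorname{dom}F_\ell=\{s_{\ell-1}\}$, and $\operatorname{dom}F_n=S_{n-1}$ for $n>\ell$;
5. $F_n(s)\in Col(\theta_{n-1}(s),\kappa^+)$ and $\operatorname{ran}F_n(s)\subseteq a_n$ for $s\in\operatorname{dom}F_n$.

We call $\langle c_n\mid n<\ell\rangle$ the *collapse part* of $p$ and put $\theta^p=\theta_{\ell-1}(s_{\ell-1})$. The sets $a_n$ and $\operatorname{dom}f_n$ are allowed to meet.

**Definition 3.3.** $q$ is a *direct extension* of $p$, written $q\ge^*p$, iff they have the same length $\ell$ and the same $s_n$'s, and

1. $c^q_n\supseteq c^p_n$ for $n<\ell$, and $f^q_n\supseteq f^p_n$ for all $n$;
2. for $n\ge\ell$: $a^q_n\supseteq a^p_n$, $u\restriction a^p_n\in A^p_n$ for all $u\in A^q_n$, and $F^q_n(s)\supseteq F^p_n(s)$ for all $s$;
3. for $n\ge\ell$: $a^p_n\cap\operatorname{dom}f^q_n=a^p_n\cap\operatorname{dom}f^p_n$.

The extension is *pure* if, in addition, the collapse parts are equal.

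**Definition 3.4.** For $p$ of length $\ell$ and $u\in A_\ell$, let $p^\frown u$ be the condition of length $\ell+1$ obtained as follows. Put
$$s_\ell=s(u),\qquad c_\ell=u\circ F_\ell(s_{\ell-1}),$$
add $u\restriction(a_\ell\setminus\operatorname{dom}f_\ell)$ to $f_\ell$, discard $a_\ell,A_\ell,F_\ell$, and restrict $F_{\ell+1}$ to $\{s_\ell\}$. Define $p^\frown\bar u$ for finite sequences by iteration. Then $q$ *extends* $p$, written $q\ge p$, iff $q\ge^*p^\frown\bar u$ for some $\bar u$, possibly empty.

If $q\ge^*p$ and $u\in A^q_\ell$, then $q^\frown u\ge^*p^\frown(u\restriction a^p_\ell)$ by 3.3(3). Hence $\ge$ is transitive.

**Definition 3.5.** A *position over $p$ of depth $N\ge\ell(p)$* is a pair $\pi=\langle\bar u,\bar c\rangle$, where $\bar u\in A_{\ell(p)}\times\dots\times A_{N-1}$ and $\bar c$ extends the collapse part of $p^\frown\bar u$ in the corresponding product of collapses. Let $p[\pi]$ be $p^\frown\bar u$ with its collapse part replaced by $\bar c$. If $\bar u$ is empty we write $p[\bar c]$.

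Every extension of $p$ is a pure extension of some $p[\pi]$.

**Lemma 3.6.** *Let $p$ have length $\ell$.*

*(a) There are fewer than $\theta^p$ positions of depth $\ell$. For $N>\ell$ there are fewer than $\theta_{N-1}(s)$ positions of depth $N$ with $s(u_{N-1})=s$, and at most $s(u)^+$ with $u_{N-1}=u$. There are at most $\kappa_{N-1}$ positions of depth $N$ in all.*

*(b) A purely increasing sequence of fewer than $\theta^p$ pure extensions of $p$ has a pure upper bound.*

**Proof:** (a) By GCH there are at most $s^+$ collapse parts whose last cardinal is $s$. There are at most $\kappa_{N-2}<s$ choices for the $u_n$ with $n<N-1$. Finally, $u_{N-1}$ maps a set of cardinality less than $s$ into $s^{+r_{N-1}-1}$, so there are at most $s^{+r_{N-1}-1}$ choices for it.

(b) Take unions of the $f_n$, $a_n$ and $F_n(s)$. Let $A_n$ consist of the members of $O_n(a_n)$ whose restrictions lie in all the earlier measure one sets. This is a condition, since $\theta^p\le\kappa_{\ell-1}$, and $\theta_{n-1}(s)>\kappa_{\ell-1}$ for $n>\ell$ and $s\in S_{n-1}$. $\square$

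We refer to the bound constructed in (b) as the union of the sequence.

**Lemma 3.7.** *$\mathcal P$ has the $\kappa^{++}$-c.c., and $|\mathcal P|=\kappa^{+k}$.*

**Proof:** The cardinality is computed from GCH. Given $\kappa^{++}$ conditions, we may assume that they have the same length and the same $s_n$, $c_n$ and $F_n$, as there are only $\kappa^+$ possibilities for these.

The sets $\bigcup_n\{n\}\times(a_n\cup\operatorname{dom}f_n)$ have cardinality at most $\kappa$ (read $a_n=\emptyset$ below the length). So we may also assume that they form a $\Delta$-system and that the $a_n$ and $f_n$ agree on its root. For two such conditions, take the unions of the $f_n$ and of the $a_n$, and intersect the preimages of the $A_n$. The result is a direct extension of both. Clause 3.3(3) holds because of the agreement on the root. $\square$

## 4. Cardinals in the Extension

**Lemma 4.1.** *Suppose that $E\subseteq\mathcal P$ is closed under pure extensions and that every extension of $p$ has a pure extension in $E$. Then $p$ has a pure extension $q$ such that $q[\pi]\in E$ for every position $\pi$ over $q$.*

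**Proof:** Let $\ell=\ell(p)$. We treat the depths $N=\ell,\ell+1,\dots$ in turn. At stage $N$ we change only the $f_n$'s and the triples $\langle a_n,A_n,F_n\rangle$ with $n\ge N$. So the set of positions of depth $N$ is fixed from the beginning of stage $N$. List it in order type at most $\kappa_{N-1}$.

Suppose that the current condition is $r$ and the next position is $\pi$. Choose a pure extension $r'\in E$ of $r[\pi]$, and change $r$ as follows.

* For $n<\ell$, take $f_n$ from $r'$.
* For $\ell\le n<N$, add to $f_n$ the part of $f^{r'}_n$ outside $a_n$.
* For $n\ge N$, take $f_n,a_n,A_n$ from $r'$.
* For $n>N$, take $F_n$ from $r'$.
* Replace the single value $F_N(s_{N-1})$ by that of $r'$, where $s_{N-1}$ is as in $r[\pi]$.

The result is a pure extension $r''$ of $r$ with $r''[\pi]=r'$.

At limits, and at the end of the stage, take unions. These are conditions. Indeed, by Lemma 3.6(a) each $F_N(s)$ is changed fewer than $\theta_{N-1}(s)$ times. Moreover the stage has at most $\kappa_{N-1}$ steps, while $\kappa_n>\kappa_{N-1}$ for $n\ge N$ and $\theta_{n-1}(s)>\kappa_{N-1}$ for $n>N$.

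Each triple $\langle a_n,A_n,F_n\rangle$ is constant after stage $n$. Let $q$ consist of the final triples, the unions of the $f_n$, and the $s_n,c_n$ of $p$. Then each $q[\pi]$ is a pure extension of the member of $E$ chosen for $\pi$. $\square$

**Lemma 4.2.** *Let $D$ be dense open and $p\in\mathcal P$. There are $q\ge^*p$ and $m<\omega$ such that $q^\frown\bar u\in D$ for all $\bar u$ of length $m$.*

**Proof:** Let $D_m$ be the set of $r$ such that $r^\frown\bar u\in D$ for all $\bar u$ of length $m$, and let $D^*=\bigcup_mD_m$. Each $D_m$ is closed under direct extensions. Apply Lemma 4.1 to the set of conditions which either are in $D^*$ or have no pure extension in $D^*$, and let $q$ be the result. Call $\pi$ *good* if $q[\pi]\in D^*$. We need a good position of depth $\ell(p)$.

*Claim.* Suppose that $\pi=\langle\bar u,\bar c\rangle$ has depth $N$ and is not good. Then the set of $u\in A_N$ for which some position $\langle\bar u^\frown u,\bar c^\frown c\rangle$ is good is not in $U_N(a_N)$.

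If it were, there would be $A\in U_N(a_N)$, a number $m$ and a function $u\mapsto c(u)$ on $A$ with $q[\bar u^\frown u,\bar c^\frown c(u)]\in D_m$ for all $u\in A$. Let $c^*=[c]$. It belongs to $Col(\theta_{N-1}(s_{N-1}),\kappa^+)$ and extends $F_N(s_{N-1})$. The set $a'=a_N\cup\operatorname{ran}c^*$ is an $N$-support contained in $I_N$. Since $mc(a')\circ j_N(c^*)=c^*$, the set
$$A'=\{u\in O_N(a')\mid u\restriction a_N\in A\ \text{ and }\ u\circ c^*=c(u\restriction a_N)\}$$
is in $U_N(a')$.

In $q[\pi]$ replace $a_N,A_N,F_N(s_{N-1})$ by $a',A',c^*$. This gives a pure extension $r$ of $q[\pi]$. For $u\in A'$, the condition $r^\frown u$ is a pure extension of $q[\bar u^\frown(u\restriction a_N),\bar c^\frown c(u\restriction a_N)]$. So $r\in D_{m+1}$. By the choice of $q$, the position $\pi$ is good. This contradiction proves the claim.

Remove from each $A_N$ the null sets given by the claim. There are at most $\kappa_{N-1}$ of them, so we get a condition $q'$. If no position of depth $\ell(p)$ is good, then by induction on the depth no position over $q'$ is good. But $q'$ has an extension in $D=D_0$. It is a pure extension of some $q'[\pi]$, hence of $q[\pi]$, and this $\pi$ is good. $\square$

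**Lemma 4.3.** *Let $p$ have length $\ell$, and let $\rho<\theta^p$ and $\tau<\kappa_\ell$. Suppose that $p$ forces $\dot\alpha_i<\tau$ for $i<\rho$. Then $p$ has a pure extension $q$ such that, for every $i$, the set of $\bar c$ for which $q[\bar c]$ decides $\dot\alpha_i$ is dense above the collapse part of $p$.*

**Proof:** First, any direct extension of $p$ has a direct extension deciding a given $\dot\alpha_i$. By Lemma 4.2 we may assume that the value is a function of $\bar u\in A_\ell\times\dots\times A_{\ell+m-1}$. Shrink the sets $A_n$, starting from the last one, to make this function constant. This is possible since $U_n(a_n)$ is $\kappa_n$-complete, $\tau<\kappa_n$, and the product of the earlier sets has cardinality less than $\kappa_n$.

Now go through all pairs $\langle i,\bar c\rangle$, of which there are fewer than $\theta^p$. If the current condition is $r$, choose a direct extension of $r[\bar c]$ deciding $\dot\alpha_i$. Write it as $r'[\bar c']$, with $r'$ a pure extension of $r$, and continue with $r'$. At limits and at the end use Lemma 3.6(b). $\square$

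Let $G\subseteq\mathcal P$ be generic. It gives cardinals $s_n$, filters $C_n$ on $Col(\theta_{n-1}(s_{n-1}),s_n^+)$, and functions $T_n=\bigcup_{p\in G}f^p_n$ from $I_n$ to $\kappa_n$. By density, $C_0\times\dots\times C_{\ell-1}$ is generic over $V$ for every $\ell$.

**Lemma 4.4.** *In $V[G]$ the following hold.*

*(a) $s_n^{+i}=\aleph_{m_n+i-1}$ for $2\le i\le r_n$, $\kappa=\aleph_\omega$, and GCH holds below $\aleph_\omega$.*

*(b) All cardinals above $\kappa$ are preserved, and $2^\kappa\le\kappa^{+k}$.*

**Proof:** (a) The cardinals $\theta^p$, $p\in G$, are cofinal in $\kappa$. So by Lemma 4.3 every bounded subset of $\kappa$ belongs to some $V[C_0\times\dots\times C_{\ell-1}]$. Such a finite product preserves GCH and collapses exactly the cardinals in the intervals $(\theta_{n-1}(s_{n-1}),s_n^+]$, $n<\ell$. Thus the surviving cardinals between $\aleph_{m_0}$ and $\kappa$ are the $s_n^{+i}$ with $2\le i\le r_n$. The formula follows from $m_{n+1}=m_n+r_n-1$.

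(b) Lemma 3.7 takes care of the cardinals above $\kappa^+$. It also gives the bound on $2^\kappa$, since $(\kappa^{+k})^{\kappa^+}=\kappa^{+k}$.

If $\kappa^+$ were collapsed, it would have cofinality less than $\kappa$. So suppose that $p$ forces $\dot h:\rho\to\kappa^+$ with $\rho<\kappa$. We may assume $\rho<\theta^p$. Let $E$ be the set of $r$ such that, for each $i<\rho$, either $r$ decides $\dot h(i)$ or no pure extension of $r$ does. By Lemma 3.6(b), Lemma 4.1 applies and gives a condition $q$. Any value of $\dot h(i)$ forced by an extension of $q$ is already forced by some $q[\pi]$. There are only $\kappa$ positions, so $q$ forces that $\dot h$ is bounded. $\square$

## 5. Generators in the Extension

**Lemma 5.1.** *Suppose that $p$ forces $\dot g(n,i)<\dot s_n^{+i}$ for all $n<\omega$ and $2\le i\le r_n$. Then there are a pure extension $q$ of $p$ and, for $n\ge\ell(p)$, functions $h_{n,i}$ on $A^q_n$ $(2\le i<r_n)$ and $h_n$ on $S_n$ such that*

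*(a) $h_{n,i}(u)<s(u)^{+i}$ and $h_n(s)<s^{+r_n}$;*

*(b) if $\bar u$ ends with $u\in A^q_n$, then $q^\frown\bar u$ forces $\dot g(n,i)<h_{n,i}(u)$ for $2\le i<r_n$, and $\dot g(n,r_n)<h_n(s(u))$.*

**Proof:** Let $E$ be the set of $r\ge p$ with the following property: if $\ell(r)=n+1$, then for each $i$ the set of $\bar c$ such that $r[\bar c]$ decides $\dot g(n,i)$ is dense above the collapse part of $r$. By Lemma 4.3 we can apply Lemma 4.1 to $E$. Let $q$ be the result.

Let $h_{n,i}(u)$ be the least ordinal above all values of $\dot g(n,i)$ decided by conditions $q[\pi]$, where $\pi$ has depth $n+1$ and $u_n=u$. There are at most $s(u)^+$ such positions and $i\ge2$, so $h_{n,i}(u)<s(u)^{+i}$.

Define $h_n(s)$ in the same way for $\dot g(n,r_n)$, using all positions of depth $n+1$ with $s(u_n)=s$. There are fewer than $s^{+r_n}$ of them. This proves (a).

For (b), note that $q^\frown\bar u\in E$. So any extension of $q^\frown\bar u$ can be strengthened, in its first $n+1$ collapses, to an extension of one of the deciding conditions $q[\bar u,\bar c]$. $\square$

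**Lemma 5.2.** *In $V[G]$, for $1\le t\le k$,*
$$\operatorname{tcf}\prod_{\sigma(m)=t}\aleph_m/\mathrm{fin}=\kappa^{+t}.$$

**Proof:** By Lemma 4.4(a) we may work with the product of the $s_n^{+i}$ over the pairs $\langle n,i\rangle$ with $t(n,i)=t$. Let $P_t$ be the set of those pairs which also satisfy $i<r_n$.

For $\langle n,i\rangle\in P_t$ choose in $V$, by Lemma 3.1, an increasing sequence $\langle\gamma_{n,i}(\alpha)\mid\alpha<\kappa^{+t}\rangle$ cofinal in $I_n\cap\kappa^{+i}$. Put
$$g_\alpha(n,i)=T_n(\gamma_{n,i}(\alpha)).$$
Say that $\alpha$ is *free in $p$* if $\gamma_{n,i}(\alpha)\in a^p_n\setminus\operatorname{dom}f^p_n$ for all $\langle n,i\rangle\in P_t$ with $n\ge\ell(p)$. By 3.3(3) it is then free in every extension of $p$. Let $W$ be the set of $\alpha$ which are free in some member of $G$.

Suppose that $\alpha<\beta$ are both free in $p\in G$, and that $\langle n,i\rangle\in P_t$ with $n\ge\ell(p)$. Then $g_\alpha(n,i)$ and $g_\beta(n,i)$ are values of a single $u\in A^p_n$ with $s(u)=s_n$. Therefore
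$$g_\alpha(n,i)<g_\beta(n,i)<s_n^{+i}.$$
So, up to finite modifications, $\langle g_\alpha\mid\alpha\in W\rangle$ is a $<^*$-increasing sequence in the product over $P_t$.

Now let $p,\dot g,q$ and the functions $h$ be as in Lemma 5.1. We have $[h_{n,i}]<\kappa^{+i}$, and hence $[h_{n,i}]\in I_n$, since $I_n$ is $n$-closed. Consequently every large enough $\alpha<\kappa^{+t}$ satisfies
$$\gamma_{n,i}(\alpha)>[h_{n,i}]\quad\text{and}\quad\gamma_{n,i}(\alpha)\notin\operatorname{dom}f^q_n$$
for all $\langle n,i\rangle\in P_t$ with $n\ge\ell(q)$.

Fix any such $\alpha$. Add the ordinals $\gamma_{n,i}(\alpha)$ to $a^q_n$, and keep only those $u$ for which $u\restriction a^q_n\in A^q_n$ and
$$u(\gamma_{n,i}(\alpha))>h_{n,i}(u\restriction a^q_n)$$
for the finitely many relevant $i$. These $u$ form a measure one set. We get a pure extension of $q$ in which $\alpha$ is free and which forces $\dot g<^*\dot g_\alpha$ on $P_t$. By density, $W$ is unbounded in $\kappa^{+t}$ and $\langle g_\alpha\mid\alpha\in W\rangle$ is cofinal.

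For $t\ge2$ the set $P_t$ is infinite and contains all pairs with $t(n,i)=t$, so the proof is complete.

For $t=1$ we must add the pairs $\langle n,r_n\rangle$. By Lemma 5.1, every function on these pairs is dominated by $\langle h_n(s_n)\mid n<\omega\rangle$ for some sequence $\langle h_n\mid n<\omega\rangle\in V$. There are only $\kappa^+$ such sequences. Together with the $g_\alpha$ they give a cofinal family of cardinality $\kappa^+$. Any $\aleph_\omega$ functions in an infinite product of distinct $\aleph_m$'s are bounded modulo finite sets. So the true cofinality is $\kappa^+$. $\square$

Lemmas 4.4 and 5.2 together give the consistency result.

**Theorem 5.3.** *Assume GCH and that there are infinitely many strong cardinals. Let $k\ge2$, and let $\sigma:\omega\to\{1,\dots,k\}$ take the values $1,2,\dots,k$ consecutively infinitely often. Then there is a generic extension in which GCH holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+k}$, and*
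$$\operatorname{tcf}\prod_{\sigma(m)=t}\aleph_m/\mathrm{fin}=\aleph_{\omega+t}\qquad(1\le t\le k).$$

**Corollary 5.4.**

*(a) Under the hypotheses of Theorem 5.3, every partition of $\omega$ into two infinite sets is the pair $B_1,B_2$ in a generic extension with GCH below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$.*

*(b) For every $k\ge3$ there is a partition of $\omega$ into $k$ infinite sets which is not $B_1,\dots,B_k$ in any model of ZFC in which $\aleph_\omega$ is a strong limit.*

**Proof:** (a) Both sets are infinite, so infinitely many members of the first are followed by a member of the second.

(b) Let the $t$-th set be $\{n\mid n\equiv-t \pmod k\}$. Every member of the second set is preceded by a member of the third. This contradicts Theorem 2.4 for $t=2$. $\square$

**Corollary 5.5.** *Let $k\ge2$ and $2^{\aleph_0}<\aleph_\omega$. Suppose that the products $\prod_n\aleph_{kn+i}/\mathrm{fin}$, $i<k$, have pairwise distinct true cofinalities $\lambda_i$. Then $\langle\lambda_0,\dots,\lambda_{k-1}\rangle$ is a cyclic shift of $\langle\aleph_{\omega+1},\dots,\aleph_{\omega+k}\rangle$. Relative to infinitely many strong cardinals, every cyclic shift is consistent with GCH below $\aleph_\omega$.*

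**Proof:** The $\lambda_i$ are all the members of $\operatorname{pcf}\{\aleph_n\mid0<n<\omega\}$ above $\aleph_\omega$. By (A) they are $\aleph_{\omega+1},\dots,\aleph_{\omega+k}$ in some order, and the residue classes are the sets $B_t$ modulo finite sets. No class precedes itself. So by Theorem 2.4 the class preceding $B_t$ is $B_{t-1}$ for every $t\ge2$. The last assertion is a case of Theorem 5.3. $\square$

Theorem 2.4 excludes other patterns as well, for instance the one with period $1,2,1,3$. Our results leave undecided the patterns with periods $1,2,2,3$ and $1,3,3,2,2$.

**Question 5.6.** Is a partition $B_1,\dots,B_k$ possible exactly when, for every $2\le t\le k$, infinitely many members of $B_t$ have their predecessor in $B_{t-1}$?

## References

[Abr-Mag] U. Abraham and M. Magidor, Cardinal arithmetic, in Handbook of Set Theory, Springer, 2010, 1149-1227.

[Bau] J. Baumgartner, On the size of closed unbounded sets, Ann. Pure Appl. Logic 54 (1991), 195-227.

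[Cum] J. Cummings, Collapsing successors of singulars, Proc. Amer. Math. Soc. 125 (1997), 2703-2709.

[Git1] M. Gitik, On hidden extenders, Arch. Math. Logic 35 (1996), 349-369.

[Git2] M. Gitik, The power set function, in Proceedings of the ICM, Beijing, 2002; arXiv:math/0212405.

[Git3] M. Gitik, Prikry-type forcings, in Handbook of Set Theory, Springer, 2010, 1351-1447.

[Git-Mag1] M. Gitik and M. Magidor, The singular cardinal hypothesis revisited, in Set Theory of the Continuum, Springer, 1992, 243-279.

[Git-Mag2] M. Gitik and M. Magidor, Extender based forcings, J. Symbolic Logic 59 (1994), 445-460.

[Je-Sh] T. Jech and S. Shelah, Possible pcf algebras, J. Symbolic Logic 61 (1996), 313-317.

[Liu-Sh] K. Liu and S. Shelah, Cofinalities of elementary substructures of structures on $\aleph_\omega$, Israel J. Math. 99 (1997), 189-205.

[Mag] M. Magidor, On the singular cardinals problem I, Israel J. Math. 28 (1977), 1-31.

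[Mer] C. Merimovich, Supercompact extender based Prikry forcing, Arch. Math. Log. 50 (2011), 591-602.

[Sh1] S. Shelah, Cardinal Arithmetic, Oxford Logic Guides 29, 1994.

[Sh2] S. Shelah, Advances in cardinal arithmetic, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355-383.

[Sh3] S. Shelah, Proper Forcing, Lecture Notes in Math. 940, Springer, 1982.
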